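\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title[Narasimhan--Seshadri across a degeneration]{A Narasimhan--Seshadri theorem across a nodal degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a smooth curve degenerates to a stable one, its space of flat connections degenerates to an imploded space. For every simple simply connected group we show that, after a finite base change, the whole symplectic family is homeomorphic to a flat projective degeneration of the moduli space of bundles. The homeomorphism is explicit: it is the Narasimhan--Seshadri map, modified by an imaginary twist along the vanishing cycles. It carries the Atiyah--Bott forms to K\"ahler forms, and it exhibits implosion as the limit of symplectic parallel transport. The twist cannot be omitted, as the Narasimhan--Seshadri map itself extends to a homeomorphism with no complex space at all. We also find the limits of the Narasimhan--Seshadri connections in a holomorphic family with a semistable parabolic limit.
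\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple simply connected complex group, with compact form $K$. The moduli space of semistable $G$-bundles on a compact Riemann surface is a projective variety. By the theorem of Narasimhan, Seshadri and Ramanathan \cite{NS,Ra}, it is also the symplectic space of flat $K$-connections. Each description has a natural limit when the surface is pinched. On the symplectic side, the Goldman flows \cite{Go,JW} of the pinched cycles become a global torus action on an imploded space \cite{HJ,HJS1}. On the holomorphic side, theta functions factor into parabolic theta functions on the normalisation \cite{TUY}.

Biswas and Hurtubise \cite{BH} set out to make these two degenerations into a single one. Their main theorem \cite[Theorem 4.1]{BH} presents, for ${\rm SL}(n)$, one family with both descriptions; the special fibres are matched by \cite{HJS2}. The other fibres are matched by the Narasimhan--Seshadri map, and the complex structure across the fibres is taken from isomonodromic deformation. Flatness and projectivity are not established there. Algebraic degenerations are available from conformal blocks, by work of Manon \cite{Ma} and the finite generation theorems of \cite{BG,MY,ZZ} for classical groups; see also \cite{So}, and \cite{DW} for an analytic study in rank two. These works do not identify the total space with a family of spaces of flat connections.

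We obtain that identification, for every $G$ and every stable curve, in Theorem \ref{main}. After a finite base change, the symplectic family is homeomorphic to a flat projective family with normal fibres. On every stratum of every fibre, the Atiyah--Bott form becomes a K\"ahler form. Over the smooth curves these forms fit into a K\"ahler form on the stable part of the total space, and its radial parallel transport converges exactly to the implosion map.

The homeomorphism is not the Narasimhan--Seshadri map, and Theorem \ref{nogo} shows that it cannot be. The recipe of \cite{BH} therefore needs a correction, already for ${\rm SL}(2)$. Our correction is to cut a flat bundle along each vanishing cycle and reglue it by a positive Hermitian element, given by the logarithmic derivative of a Gaussian sum. We call this \emph{bending}. It is a Goldman flow in imaginary time.

Two earlier ideas lie behind this. Imaginary time flows are a known source of K\"ahler structures; see for instance \cite{KMN}. And Hilgert, Manon and Martens \cite{HMM}, building on \cite{HK}, identified symplectic contraction with the limit of parallel transport in the Vinberg monoid; our theorem is a loop group counterpart of theirs. The analysis rests on Donaldson's solution of the Dirichlet problem for flat metrics \cite{Do}.

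Section \ref{s2} describes the symplectic family. Section \ref{s3} builds the projective one. This is essentially Manon's degeneration, but we need precise expansions of its sections, and so give a proof. Section \ref{s4} matches the two. Section \ref{s5} returns to the unbent map, and proves a form of \cite[Conjecture 3.2]{BH} away from the nodes. We close with pants decompositions.

\section{The symplectic family}\label{s2}

\subsection{Groups and curves}

Let $\ft$ be the real span of the coroots, so that $T=\exp(i\ft)\subset K$ and $T_\C=\exp(\ft+i\ft)$. The basic inner product places the weights in $\ft$. An affine root is a function $\kappa=m+\nu$ on $\ft$, with $m\in\mathbb Z$ and $\nu$ a root. The simple ones $\kappa_j=m_j+\nu_j$, $0\le j\le r$, cut out the alcove $\Delta$. Let $p_j$ be the vertex opposite to the wall $\kappa_j=0$, let $c_j$ be the corresponding barycentric coordinate, and let $W$ be the affine Weyl group.

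Fix a cocharacter $\eta$ of $T$ and an integer $N>0$ such that $a=\eta/N$ is interior to $\Delta$. The $n_j=N\kappa_j(a)$ are then positive integers.

Let $X_0$ be a stable curve with $s\ge1$ nodes, and $Y$ its normalisation. Choose disjoint coordinate discs $|z_\pm|\le1$ around the two points over each node, and let $\Sigma$ be the complement of their interiors. For small $t\neq0$, replace the two discs by the \emph{neck}
$$A_t=\{|t|\le|z|\le1\},\qquad z_+=z,\quad z_-=t/z,$$
of length $\tau=-\log|t|$. This gives a family $X_t$, with one parameter for each node. We put $t=u^N$, and let $u$ range over a small polydisc $D$, to be shrunk when needed. The nodes with $u=0$ are \emph{pinched}; they form a set $J$, and $D^*$ is the locus where $J$ is empty. The normalisation of $X_t$ is $Y_t$.

Data attached to the nodes are tuples. We write formulae for one node; they are to be imposed at each node, and exponents and differential forms are summed over the nodes.

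\subsection{Framed bundles and flat connections}

A \emph{framed bundle} $\xi$ is a holomorphic $G$-bundle near $\Sigma$, with holomorphic frames $e_\pm$ near the boundary circles. The loop groups act on the frames. We use the loop variables $z_+$ and $1/z_-$, and write $\theta$ for the argument of either. Extending the frames over the discs gives a bundle on $Y$, with reductions to the Borel subgroups $B$ and $B^-$ at $z_+=0$ and $z_-=0$. Extending $e_+$ over the neck, and setting $e_-=e_+g$ with $g\in T_\C$, gives a bundle $E(\xi,t,g)$ on $X_t$.

Let $P$ be the compact space of isomorphism classes of flat $K$-bundles on $\Sigma$, with boundary frames in which the connection is $d+i\alpha\,d\theta$. Here $\alpha\in\Delta$ is allowed to vary, and is the same on the two circles of a node. A point $\rho\in P$ defines a framed bundle $\xi_\rho$, in whose frames the metric is $|z_\pm|^{\pm2\alpha}$. The flat unitary structure extends over the neck when $g\in T e^{\tau\alpha}$. For $\beta\in\ft$ put
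\begin{equation}\label{gu}
g_u(\beta)=\eta(u)^{-1}e^{\tau(\beta-a)}=\eta(u/|u|)^{-1}e^{\tau\beta}.
\end{equation}

\subsection{Spaces of representations}

For $\alpha$ in an open face $\sigma$ of $\Delta$, let $K_\sigma\subset LK$ be the stabiliser of $d+i\alpha\,d\theta$; it is isomorphic to the centraliser of the holonomy. With $T$ embedded diagonally, set
$$K'_\sigma=T\cdot([K_\sigma,K_\sigma]\times[K_\sigma,K_\sigma]).$$

\begin{definition}
Given $(\rho,u)\in P\times D$, glue $\rho$ across the unpinched necks by $g_u(\alpha)$, and retain the frames at the pinched nodes only modulo $K'_\sigma$. Let $\N$ be the quotient of $P\times D$ which identifies pairs with the same $u$ and $\alpha$ and isomorphic results.
\end{definition}

For $u\in D^*$ the fibre $\N_u$ is ${\rm Hom}(\pi_1X_t,K)/K$, while $\N_0$ is the torus reduction of the imploded space of \cite{HJS1}. The \emph{implosion map} $\N_u\to\N_0$ sends $(\rho,u)$ to $(\rho,0)$. Along a ray, fixing $\rho$ is isomonodromic deformation, and $\N$ is the family of \cite[\S2]{BH}. Around $u=0$ the monodromy is the $N$-th power of the Dehn twist.

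Each fibre is a union of strata $\N_{u,\sigma}$, indexed by the open faces $\sigma$ of $\Delta^J$. A point is \emph{regular} if its automorphism group is finite. The Atiyah--Bott form of $\Sigma$ descends to a symplectic form $\omega$ on the orbifold of regular points of each stratum.

\section{The holomorphic family}\label{s3}

\subsection{Parabolic theta functions}

Levels $k$ will be multiples of a fixed, sufficiently divisible integer. We write $\Theta^k$ for the power of the determinant line bundle which has level $k$. Consider the stack of bundles on $Y_t$ with reductions to $B$ and $B^-$ over the pinched nodes. Let $V_{k,\lambda}(Y_t)$ be the space of sections of $\Theta^k$, twisted at these points by the weights $\lambda$ and $-\lambda$. It vanishes unless $\lambda\in k\Delta^J$. Put $R(Y_t)=\bigoplus_{k,\lambda}V_{k,\lambda}(Y_t)$, graded by $k$. We use two known results.

\smallskip
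(A) \cite{TUY,LS}, \cite[Theorem 1.7]{BF}. The spaces $H^0(\Bun_G(X_t),\Theta^k)$ form a vector bundle over the polydisc, nodal curves included. Its rank is $\sum_\lambda\dim V_{k,\lambda}(Y_t)$, for every $t$.

\smallskip
For an open face $\sigma$ of $\Delta^J$, let $P_\sigma^\pm$ be the corresponding parahoric groups on the two discs, and $\Bun_\sigma$ the stack of parahoric torsors on $Y_t$. For $\gamma\in\sigma$, a reduction of a torsor to a parabolic subgroup, together with a dominant coweight, has a $\gamma$-degree. The torsor is \emph{$\gamma$-semistable} if all these degrees are $\le0$. It is \emph{$\gamma$-polystable} if, moreover, each reduction of degree zero is split by a one-parameter group of automorphisms.

\smallskip
(B) \cite[\S9]{Te}, \cite{BS}. Let $\gamma$ be rational. A torsor is $\gamma$-semistable if and only if some element of some $V_{k,k\gamma}$, $k>0$, is non-zero on it. The semistable stack has the projective good moduli space $\Proj\bigoplus_kV_{k,k\gamma}$, and its closed points are the polystable torsors.

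\smallskip
For a maximal parabolic and its fundamental weight, the degree is an integer plus one of finitely many rational linear forms in $\gamma$. So finitely many rational hyperplanes cut $\Delta^J$ into cells on which semistability and polystability are constant.

\begin{lemma}\label{fg}
$R(Y_t)$ is a finitely generated normal domain.
\end{lemma}

\begin{proof}
It is a ring of sections on a smooth connected stack, hence a normal domain. Subdivide the cells into rational simplices. Take an open simplex with non-empty semistable stack, and let $M$ be its moduli space. Semistability is a closed condition on $\gamma$. So for each vertex $\gamma_i$, some $V_{k,k\gamma_i}$ has no base point on this stack, and defines a globally generated line bundle $L_i$ on $M$. The part of $R(Y_t)$ with $\lambda/k$ in the closed simplex embeds in $\bigoplus_{l_i\ge0}H^0(M,\mathcal G\otimes\bigotimes L_i^{l_i})$, for a coherent sheaf $\mathcal G$. By Zariski's lemma, this is a finite module over the symmetric algebra of $\bigoplus_iV_{k,k\gamma_i}$. Finitely many such parts span $R(Y_t)$.
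\end{proof}

\subsection{Expansions along the necks}

We recall how determinants are glued \cite{Se}, \cite[Ch.~7]{PS}. The cohomology of the adjoint bundle of $E(\xi,t,1)$ is computed by two subspaces of $L^2(\partial\Sigma,\mathfrak g)$. These are the spaces $H_\xi$ and $H_t$ of boundary values of holomorphic sections on $\Sigma$ and on the necks. The determinant of cohomology is $\Det H_\xi\otimes\Det H_t$, equivariantly for the central extension of the loop groups. The second factor depends only on $t$, holomorphically up to $t=0$, and we trivialise it.

A local section of the bundle in (A) thus has a value $S(\xi,t,1)$ in a line $\Theta^k_\xi$ independent of $t$. Constant loops lift canonically to the central extension. So its value on $E(\xi,t,g)$ is a convergent series
$$S(\xi,t,g):=S(\xi\cdot(g,1),t,1)=\sum_{d\ge0,\ \mu}S_{d,\mu}(\xi)\,t^dg^\mu .$$
Modulo $t^{d+1}$, the space $H_t$ differs from $H_0$ in finitely many Fourier modes. Hence $S_{d,\mu}$ depends algebraically on the bundle on $Y$ and on a finite jet of its frames. It has weights $\mu$ and $-\mu$ under the two copies of $T_\C$.

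For $\kappa=m+\nu$ put $q^\kappa=t^mg^{-\nu}$, and $q_j=q^{\kappa_j}$. Then $t$ is a monomial in $q_0,\dots,q_r$ with positive exponents. Call a monomial $t^dg^\mu$ \emph{higher} than its multiples by non-constant monomials $q^b=\prod q_j^{b_j}$, $b_j\ge0$.

\begin{lemma}\label{supp}
The support of $S$ is invariant under $W$, acting on $\mu/k$ and fixing $d-|\mu|^2/2k$. Every monomial in it lies below or equals a maximal one. If $t^dg^\mu$ is maximal, then $S_{d,\mu}\in V_{k,\mu}(Y)$.
\end{lemma}

\begin{proof}
Let $x_\kappa(c)=\exp(cz^mE_\nu)$ be a root subgroup, with its canonical lift. A change of frame by this loop over the neck does not alter the glued bundle. It acts trivially on $\Det H_t$, since it is a commutator with an element of $T_\C$. Therefore
\begin{equation}\label{inv}
S\bigl(\xi\cdot(x_\kappa(c),x_\kappa(cq^\kappa)),t,g\bigr)=S(\xi,t,g).
\end{equation}
The same then holds for the pair $(w_\kappa(1),w_\kappa(q^\kappa))$, where $w_\kappa(c)=x_\kappa(c)x_{-\kappa}(-1/c)x_\kappa(c)$. In the central extension, $w_\kappa(c)=\kappa^\vee(c)w_\kappa(1)$. So along with $t^dg^\mu$, the support contains $t^dg^\mu(q^\kappa)^l$ for $l=2k\kappa(\mu/k)/|\nu|^2$. This is the asserted action of the reflection in $\kappa$.

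As $d\ge0$, it follows that $d\ge|\mu|^2/2k-{\rm const}$ on the support. Thus $d-\la\mu,a\ra$ is bounded below. It increases by at least $1/N$ on multiplying by a $q_j$, which gives the second statement.

Finally, differentiate \eqref{inv} to get $D^+_\kappa S+q^\kappa D^-_\kappa S=0$, where $D^\pm_\kappa$ acts on $e_\pm$. A maximal coefficient is therefore killed by $D^+_\kappa$ for $\kappa$ positive, and by $D^-_\kappa$ for $\kappa$ negative. These generate the unipotent radicals of the two Iwahori groups, to any finite order. So the coefficient descends to the stack of parabolic bundles.
\end{proof}

\begin{proposition}\label{frame}
Choose a basis of each $V_{k,\lambda}(Y)$. Near $t=0$, the bundle in {\rm(A)} has a frame indexed by the basis elements $\psi$, of the form
$$S_\psi=g^\lambda F_\psi(\xi,q),\qquad F_\psi(\xi,0)=\psi(\xi).$$
Here $F_\psi$ is holomorphic in $q=(q_0,\dots,q_r)$ wherever $|t|$ is small. If, at one node, $q_j=0$ for all $j$ with $\kappa_j(\lambda/k)>0$, then $F_\psi$ does not depend on the other $q_j$ of that node.
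\end{proposition}

\begin{proof}
By evaluating at finitely many framed bundles, choose a linear projection $\pi_\lambda$ from all sections of $\xi\mapsto\Theta^k_\xi$ onto $V_{k,\lambda}(Y)$. The map
\begin{equation}\label{proj}
S\longmapsto\Bigl(\sum\nolimits_d\pi_\lambda(S_{d,\lambda})\,t^d\Bigr)_\lambda
\end{equation}
is a map of vector bundles of equal rank, by (A). It is injective at $t=0$: a monomial which is maximal among those with $d=0$ is maximal, and Lemma \ref{supp} applies to it. So it is an isomorphism near $0$.

Let $S_\psi$ be the preimage of the constant $\psi$. By Lemma \ref{supp} its only maximal monomial is $g^\lambda$, with coefficient $\psi$. Hence $g^{-\lambda}S_\psi$ is a power series in $q$. Suppose that it contained a monomial whose factor at the given node is non-constant and involves only $q_j$ with $\kappa_j(\lambda/k)=0$. The longest element of the stabiliser of $\lambda/k$ in $W$ would turn it into a monomial with a negative exponent, which is impossible.
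\end{proof}

\subsection{A flat projective family}

Define
$$\widehat S_\psi(\xi,u)=F_\psi(\xi,u^{n_0},\dots,u^{n_r})=u^{\la\lambda,\eta\ra}S_\psi(\xi,u^N,\eta(u)^{-1}).$$

\begin{proposition}\label{family}
The $\widehat S_\psi$ span a graded algebra over the germs of functions of $u$. It extends to a flat, finitely presented algebra $\R$ over $D$, with $\R_u=R(Y_t)$ for all $u\in D$.
\end{proposition}

\begin{proof}
Expand $S_\psi S_{\psi'}$ in the frame $S_{\psi''}$. By \eqref{proj}, a term $t^dS_{\psi''}$ occurs only if $t^dg^{\lambda''}=g^{\lambda+\lambda'}q^b$ with $b\ge0$. Its contribution to $\widehat S_\psi\widehat S_{\psi'}$ is then $u^{\sum n_jb_j}\widehat S_{\psi''}$. So the span is an algebra, free in each degree, with fibre $R(Y)$. By Lemma \ref{fg} and Nakayama's lemma it is finitely presented, so it extends over a small $D$. Flatness and normality of fibres are open conditions. As the algebra is graded, we may shrink $D$ so that every $\R_u$ is a normal domain with the Hilbert function of $R(Y)$.

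At a general point $u$ of $D$, glue $\xi$ across the unpinched necks by $\eta(u)^{-1}$. Up to a constant, $\widehat S_\psi(\cdot,u)$ is the maximal coefficient of $S_\psi$ in the variables of the pinched nodes. By the proof of Lemma \ref{supp}, applied to $Y_t$, it lies in $R(Y_t)$. This holds for every $u$, and gives a homomorphism $\R_u\to R(Y_t)$.

At $u=0$ the generators, as functions on the total space of the dual line bundle over a suitable smooth family of $\xi$, have a differential of rank $\dim R(Y)$ at some point. The rank does not drop for nearby $u$. So the image of the domain $\R_u$ has full dimension, and the homomorphism is injective. It is then bijective by (A).
\end{proof}

Thus $\M=\Proj\R$ is flat and projective over $D$, with normal irreducible fibres. For $u\in D^*$, the fibre $\M_u$ is the moduli space of semistable $G$-bundles on $X_t$.

\section{Matching the two families}\label{s4}

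\subsection{Bending}

Let $p$ run over the vertices of all the alcoves, and let $\bar p$ be the vertex of $\Delta$ in the orbit $Wp$. For $\beta\in\ft$ and $\tau>0$ put
$$w_p=e^{\tau|\bar p-a|^2-\tau|p-\beta|^2},\qquad\vartheta=\sum_pw_p,\qquad b_j=\frac{w_{p_j}}{\vartheta},\qquad h=\frac{\log\vartheta}{2\tau}.$$
The function $h$ is smooth and $W$-invariant, hence bounded. Let $\mathbf E$ be the mean with respect to the weights $w_p/\vartheta$. We relate $\alpha$ to $\beta$ by
\begin{equation}\label{bend}
\alpha=\mathbf E(p)=\beta+\nabla h(\beta).
\end{equation}
As $w_{p_j}$ is proportional to $e^{2\tau\la p_j,\beta-a\ra}$, we have for $\lambda\in k\Delta$
\begin{equation}\label{xl}
b^{[\lambda]}:=\prod\nolimits_jb_j^{\,kc_j(\lambda/k)/2}=C^ke^{\tau\la\lambda,\beta-a\ra},
\end{equation}
with $C>0$ independent of $k$ and $\lambda$.

\begin{lemma}\label{gauss}
{\rm(1)} The map $\beta\mapsto\alpha$ is a $W$-equivariant diffeomorphism of $\ft$. Its derivative, and all the ratios $\kappa(\alpha)/\kappa(\beta)$, lie between two positive constants depending on $\tau$. It preserves each face of $\Delta$.

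{\rm(2)} As $\tau\to\infty$, both $\min(b_j,e^{-\tau\kappa_j(\beta)})$ and $b_j-c_j(\alpha)$ tend to zero, uniformly for $\beta\in\Delta$.
\end{lemma}

\begin{proof}
The derivative is $2\tau$ times the covariance of $p$, so it is positive definite and periodic. The bounds on the ratios follow by integrating it from $\beta$ to the reflection of $\beta$ in $\kappa$. This proves (1).

The first limit in (2) is clear where $\kappa_j(\beta)\ge\kappa_j(a)/2$. Elsewhere, use that $p_j-\epsilon\nu_j\in\Delta$ for a small fixed $\epsilon>0$, since $\la\nu_l,\nu_j\ra\le0$ for $l\ne j$. Some vertex $p_l$ therefore has
$$\la p_l-p_j,\beta-a\ra\ge\epsilon(\kappa_j(a)-\kappa_j(\beta))\ge\epsilon\kappa_j(a)/2,$$
and so $b_j\le w_{p_j}/w_{p_l}\le e^{-\tau\epsilon\kappa_j(a)}$.

Now let $p\in Wp_j$, $p\ne p_j$. The affine function $|p-\beta|^2-|p_j-\beta|^2$ is non-negative on $\Delta$ and positive at $p_j$. So it is at least $c\kappa_j(\beta)$ for some $c>0$, and $w_p/\vartheta\le b_je^{-c\tau\kappa_j(\beta)}\to0$. For all but finitely many $p$ we also have $w_p/\vartheta\le e^{-\tau|p|^2/2}$. Hence $c_j(\alpha)-b_j=\sum_{p\notin\Delta}c_j(p)w_p/\vartheta\to0$.
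\end{proof}

\subsection{The bent bundles}

Put $P'_\sigma=T_\C\cdot([P_\sigma^+,P_\sigma^+]\times[P^-_\sigma,P^-_\sigma])$. Let $\St_\sigma$ be the stack of bundles on the punctured curve $Y_t$ with frames at the pinched nodes taken modulo $P'_\sigma$. It is a torus bundle over $\Bun_\sigma$. The sections of the $\Theta^k$ on it form the ring
$$R_\sigma=\bigoplus\nolimits_{\lambda\in k\bar\sigma}V_{k,\lambda}(Y_t),$$
which is a quotient of $R(Y_t)$. On $\sigma$, the function $f=\frac12\sum c_j\log c_j$ is strictly convex, and $\nabla f$ is a diffeomorphism from $\sigma$ onto its tangent space.

\begin{definition}
For $(\rho,u)$ in the stratum $\N_{u,\sigma}$, the \emph{bent bundle} $E(\rho,u)\in\St_\sigma$ is obtained from $\xi_\rho$ as follows. At an unpinched node, glue by $g_u(\beta)$, where $\beta$ solves \eqref{bend}. At a pinched node, take the frames $(e_+\exp\nabla f(\alpha),\,e_-)$. We let $\Phi(\rho,u)$ be the point of $\Proj R_\sigma\subset\M_u$ given by evaluation at $E(\rho,u)$.
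\end{definition}

We shall see below that the evaluation is not zero. With $g_u(\alpha)$ in place of $g_u(\beta)$, this would be the Narasimhan--Seshadri map over $D^*$.

\begin{lemma}\label{cont}
The map $\Phi$ has homogeneous coordinates which are continuous on $P\times D$.
\end{lemma}

\begin{proof}
Over $D^*$, by \eqref{gu} and \eqref{xl}, we may take the coordinate corresponding to $\widehat S_\psi$ to be
\begin{equation}\label{coord}
b^{[\lambda]}F_\psi(\xi_\rho,q),\qquad|q_j|=e^{-\tau\kappa_j(\beta)}\le1.
\end{equation}
The factor $F_\psi$ is bounded. Let some nodes become pinched while $\alpha\to\alpha^0$. At these nodes $b_j\to c_j(\alpha^0)$, by Lemma \ref{gauss}. If $\lambda/k$ is not in the closed face of $\alpha^0$, then \eqref{coord} tends to $0$.

Otherwise, $b_j$ has a positive limit for each $j$ with $\kappa_j(\lambda/k)>0$. So $q_j\to0$ for these $j$, again by Lemma \ref{gauss}. By Proposition \ref{frame}, the limit is found by putting $q=0$ and $b_j=c_j(\alpha^0)$ at the pinched nodes. There $b^{[\lambda]}$ becomes $e^{\la\lambda,\nabla f(\alpha^0)\ra}$, up to the $k$-th power of a constant. This is evaluation at the bent bundle. The same argument applies if some nodes are pinched from the start.
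\end{proof}

\subsection{K\"ahler structures on the necks}

Let $Z$ be a compact Riemann surface with no closed component. Let $\F(Z)$ be its space of flat $K$-connections, modulo gauge transformations trivial on the boundary. We use the following facts from \cite{Do,MW}, with the Sobolev completions used there. The space $\F(Z)$ is also the space of holomorphic $G$-bundles on $Z$ trivialised on the boundary. It is a complex Banach manifold, whose tangent spaces are the harmonic $1$-forms with the Hodge star. The Atiyah--Bott form $\omega$ is K\"ahler. For each boundary circle $LG$ acts holomorphically, and the moment map of $LK$ is the boundary connection. Glueing of surfaces is symplectic reduction.

Up to $LK\times LK$, a point of $\F(A_t)$ is the trivial bundle with metric $|z|^{2\beta}$, $\beta\in\Delta$, and boundary frames $1$ and $g=\exp(y+i\chi)$, where $y=\tau\beta$. We scale $\omega$ so that it is $\la d\beta\wedge d\chi\ra$ on this slice.

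The function $h$ is a smooth class function of the holonomy. Its gradient defines a parallel section $\varsigma$ of the adjoint bundle, equal to $\nabla h(\beta)$ on the slice. Adding $i\varsigma\,d\theta$ to the connection defines an equivariant map
$$\Psi:\F(A_t)\longrightarrow\F(A_t),$$
which replaces $\beta$ by $\alpha$ and keeps $\chi$. It is a diffeomorphism, since the inverse of \eqref{bend} has the same form. Let $\A_t$ be the complex manifold $\F(A_t)$, equipped with the form $\Psi^*\omega$.

For a pinched node, let $\A_\sigma=(LK\times LK\times\sigma)/K'_\sigma$, with the form induced by $\omega$. This is the space of pairs of flat punctured discs of weight $\alpha\in\sigma$, with arbitrary boundary frames, and with standard frames $e_\pm$ given modulo $K'_\sigma$. Passing to $(e_+\exp\nabla f(\alpha),e_-)$ modulo $P'_\sigma$ identifies it with the complex manifold $(LG\times LG)/P'_\sigma$. This follows from the Iwasawa decomposition \cite[Ch.~8]{PS} and the bijectivity of $\nabla f$.

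\begin{proposition}\label{neck}
The spaces $\A_t$ and $\A_\sigma$ are K\"ahler.
\end{proposition}

\begin{proof}
Take a point of the slice with $\beta$ interior to $\Delta$, and decompose the harmonic forms into Fourier modes and root spaces. We get the tangent space to the slice, and one block for each pair $\pm\kappa$. Here we include the imaginary roots, which are the constants $\kappa=m\ne0$. The summands are complex subspaces, and are $\omega$-orthogonal.

The block of $\kappa$ is generated by the root spaces of $\pm\kappa$ acting on the two circles. On such generating vectors, $\omega$ is a constant times $\oint_{\partial A_t}\la\zeta,\nabla\zeta'\ra$. This is $\kappa(\beta)$ times a form independent of $\beta$. Since $\Psi$ is equivariant and preserves the slice, the summands are also orthogonal for $\Psi^*\omega$, and on this block
$$\Psi^*\omega=\frac{\kappa(\alpha)}{\kappa(\beta)}\,\omega .$$
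On the slice, $\Psi^*\omega=\la d\alpha\wedge d\chi\ra$, and $\alpha$ is the gradient of a strictly convex function of $y$. So $\Psi^*\omega$ is of type $(1,1)$. By Lemma \ref{gauss} it lies between two fixed positive multiples of $\omega$. Both properties extend to all $\beta$ by continuity.

The decomposition for $\A_\sigma$ is the same. The blocks with $\kappa(\alpha)\ne0$ make up the tangent space of the product of coadjoint orbits
$$\mathcal O_\alpha=LG/P^+_\sigma\times LG/P^-_\sigma,$$
with its usual K\"ahler form. On the remaining summand the form is $\la d\alpha\wedge d\chi\ra$, with $y=\nabla f(\alpha)$, and $f$ is strictly convex.
\end{proof}

\subsection{Stability}

Fix $u$ and $\sigma$. Let $\mathcal Z$ be the product of $\F(\Sigma)$ with one space $\A_t$ or $\A_\sigma$ for each node. It is K\"ahler, and $LK^{2s}$ acts on it with a moment map $\mu$. Through $\Psi$, the reduction $\mu^{-1}(0)/LK^{2s}$ is $\N_{u,\sigma}$, with its form $\omega$. Holomorphic glueing of the pieces takes the point representing $(\rho,u)$ to $E(\rho,u)$. In particular, $E(\rho,u)$ depends only on the point of $\N$.

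Let $\zeta$ be a Hermitian loop, and $x_v=\exp(v\zeta)x$ its flow. As on any K\"ahler manifold, with the appropriate sign for the pairing,
\begin{equation}\label{KN}
m(v):=\la\mu(x_v),\zeta\ra\quad\text{satisfies}\quad m'(v)=\|\dot x_v\|^2 .
\end{equation}

\begin{proposition}\label{poly}
{\rm(1)} Points of $\N_{u,\sigma}$ with isomorphic bent bundles are equal.

{\rm(2)} The torsor in $\Bun_\sigma$ underlying $E(\rho,u)$ is $\alpha$-polystable.
\end{proposition}

\begin{proof}
(1) Restrict an isomorphism to the circles. By the polar decomposition, the two points are represented by zeros $x_0$ and $x_1$ of $\mu$ on one flow line. Then $m(0)=m(1)=0$, and so $x_0=x_1$ by \eqref{KN}.

(2) Replace each factor $\A_\sigma$ by $\mathcal O_\alpha$. Take a reduction with a dominant coweight. A metric turns it into a Hermitian section of the adjoint bundle. Let $\zeta$ be the restriction of this section to the circles, with the sign for which the flow tends to the associated graded object.

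The point $x_v$ represents the same torsor with another metric, continuous and flat on each piece, and the reduction still gives the same $\zeta$. The curvature of this metric is concentrated on the circles. It equals $\mu_0(x_v)$, where $\mu_0$ is the moment map defined without $\Psi$. The Chern--Weil formula expresses minus the degree, suitably normalised, as $\la\mu_0(x_v),\zeta\ra$ plus a square norm of the second fundamental form. Hence
\begin{equation}\label{CW}
\la\mu_0(x_v),\zeta\ra\le-\deg .
\end{equation}

We compare $\mu$ with $\mu_0$. On a neck put $\ell=-\log|z|$, and let $\tilde\zeta$ be the harmonic extension of $\zeta$. Up to a constant factor, the neck contributes to $\la\mu-\mu_0,\zeta\ra$ the amount
$$\oint_{\partial A_t}\la\varsigma,\zeta\ra\,d\theta=\pm\int_{A_t}\la\varsigma,\nabla_\ell\tilde\zeta\ra\,d\ell\,d\theta .$$
Along the flow, the connection varies by $\pm i*\nabla\tilde\zeta$. So the derivative of $h(\beta(x_v))$ is the mean of $\pm\la\varsigma,\nabla_\ell\tilde\zeta\ra$ over any circle $\ell={\rm const}$. The contribution is therefore a constant multiple of $\tau\frac{d}{dv}h(\beta(x_v))$. As $h$ is bounded, \eqref{CW} gives
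$$\int_0^Vm(v)\,dv\le-V\deg+O(1)\qquad(V\to\infty).$$

Now $m$ is non-decreasing and $m(0)=0$. So $\deg\le0$. If $\deg=0$, then $m$ vanishes for $v\ge0$, and $\zeta$ fixes $x_0$ by \eqref{KN}. It then extends to a parallel section on every piece, and generates a one-parameter group of automorphisms of the torsor. The reduction which this group defines agrees with the given one on the circles, hence everywhere.
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{main}
Let $G$ be any simple simply connected group, and $X_0$ any nodal stable curve.
\begin{enumerate}
\item The map $\Phi$ is a homeomorphism over $D$ from the symplectic family $\N$ onto the flat projective family $\M$. On each fibre over $D^*$ it is isotopic to the Narasimhan--Seshadri map.
\item On the regular points of each stratum $\N_{u,\sigma}$, it is an orbifold diffeomorphism onto an open subset of $\Proj R_\sigma$, and it carries $\omega$ to a K\"ahler form.
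\item Over $D^*$, these forms are the restrictions of a K\"ahler form on the stable locus of the total space. Its parallel transport along a ray $v\mapsto vu$ is $v\mapsto\Phi(\rho,vu)$. This transport extends continuously to all of $\M_u$ and to $v=0$, where it is the implosion map.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $E=E(\rho,u)\in\St_\sigma$. Choose a rational $\gamma\in\sigma$ in the cell of $\alpha$. By Proposition \ref{poly}, the underlying torsor is $\gamma$-polystable. By (B), some $\psi\in V_{k,k\gamma}(Y_t)$ is non-zero on it. So $\Phi$ is defined everywhere, and it is continuous by Lemma \ref{cont}.

The locus $\psi\ne0$ in $\Bun_\sigma$ has an affine good moduli space. Hence so does the torus bundle over it in $\St_\sigma$, whose ring of functions is the degree zero part of $R_\sigma[1/\psi]$. The point $E$ is closed in this locus. Indeed it lies over a closed point, whose automorphism group acts on the torus fibre by translations, and so with closed orbits.

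Suppose that $\Phi(\rho',u)=\Phi(\rho,u)$, with corresponding data $E',\sigma',\psi'$. Since $\psi$ is non-zero at this point, $\gamma\in\bar\sigma'$. By symmetry, $\sigma=\sigma'$. Now $E$ and $E'$ are closed points of the locus $\psi\psi'\ne0$, and all functions agree on them. So they are isomorphic, and Proposition \ref{poly} shows that $\Phi$ is injective on $\N$.

For $u\in D^*$, all of this remains valid when $h$ is replaced by $\epsilon h$ in $\alpha=\beta+\nabla h(\beta)$, for $0\le\epsilon\le1$. We get a homotopy through injections from $\Phi_u$ to the Narasimhan--Seshadri homeomorphism. A self-map of an irreducible projective variety which is homotopic to the identity preserves the fundamental class, and so is onto. Thus all these maps are homeomorphisms.

The map $P\times D\to\M$ is proper. Its image contains $\M|_{D^*}$, which is dense by flatness. So it is a closed surjection, and $\N\to\M$ is a homeomorphism.

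(2) At a zero $x$ of $\mu$, consider the operator $\zeta\mapsto d\mu(\dot x_0)$. It is the sum of the Dirichlet-to-Neumann operator of $\Sigma$ and of Fourier multipliers, from the necks, with the same principal symbol. So it is elliptic. By \eqref{KN} it is self-adjoint and non-negative, with the infinitesimal stabiliser of $x$ as kernel. At a regular point it is therefore invertible.

By the implicit function theorem, the symplectic quotient is then locally isomorphic to the complex quotient $\St_\sigma$. Its tangent space is the complex subspace $\ker d\mu\cap i\ker d\mu$ of $T_x\mathcal Z$, on which the form is K\"ahler by Proposition \ref{neck}. Finally, near a closed point with finite stabiliser, a good moduli space is the coarse space of the stack. For $u\in D^*$, the regular points are those whose polystable bundle has finite automorphism group, that is, the stable ones.

(3) Write $t=\exp(-\tau-i\varphi)$. Let $\Omega_0$ be the closed $2$-form on the regular part of $\N|_{D^*}$ which restricts to $\omega$ on the fibres, and has the isomonodromic directions as its kernel. Put
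$$\varepsilon=\tfrac12\mathbf E\bigl(|\bar p-a|^2-|p-\alpha|^2\bigr),\qquad\Omega=\Omega_0+d\varepsilon\wedge d\varphi .$$
Being $W$-invariant, $\varepsilon$ is a smooth function of $\tau$ and of the holonomy. The same formula defines a closed form on the complex manifold $\bigcup_t\A_t$, with unchanged moment map, and $\Omega$ arises from it by reduction.

Where $\beta$ is interior, the tangent space of $\bigcup_t\A_t$ is an orthogonal sum. It consists of the blocks in Proposition \ref{neck}, on which nothing has changed, and of the directions of the holomorphic coordinates $y+i\chi$ and $\tau+i\varphi$. Isomonodromy keeps $\alpha$ and $\chi-\varphi\alpha$ fixed. So on these directions the form is
$$\la d\alpha\wedge d(\chi-\varphi\alpha)\ra+d\varepsilon\wedge d\varphi=\la d(\partial_yL)\wedge d\chi\ra+d(\partial_\tau L)\wedge d\varphi,$$
where
$$L(y,\tau)=\tfrac12\log\sum\nolimits_p\exp\bigl(2\la p,y\ra-\tau|p|^2+\tau|\bar p-a|^2\bigr).$$
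Indeed $\partial_yL=\alpha$ and $\partial_\tau L=\varepsilon-|\alpha|^2/2$. Since $L$ is convex, the form is semipositive of type $(1,1)$. By continuity it is so for all $\beta$. It is positive on the fibres, so adding a K\"ahler form pulled back from $D^*$ makes it K\"ahler. As in (2), its reduction is then K\"ahler too.

Along a ray $\varphi$ is constant. The contraction of $\Omega$ with the isomonodromic lift of the ray is therefore a combination of the forms $d\varphi$, and vanishes on vertical vectors. So this lift is horizontal, and it remains so after adding the form from the base. The last assertion follows from (1).
\end{proof}

We make no claim about the regularity of the K\"ahler form in (3) outside the locus on which it was constructed.

\section{The map without bending}\label{s5}

\subsection{Limits of flat connections}

Call $x\in\M_0$ \emph{$a$-semistable} if some element of some $V_{k,ka}(Y)$, $k>0$, is non-zero at $x$. Such a point has an image $\bar x$ in $\Proj\bigoplus_kV_{k,ka}(Y)$, the moduli space of parabolic bundles with weights $\pm a$. For example, let $\xi(u)$ be a holomorphic family of framed bundles with $\xi(0)$ semistable for these weights. Then the bundles $E(\xi(u),u^N,\eta(u)^{-1})$ converge in $\M$ to such a point.

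\begin{theorem}\label{limit}
Let points $x_l\in\M|_{D^*}$ converge to an $a$-semistable point $x\in\M_0$. Then the holonomy parameters $\alpha$ of their Narasimhan--Seshadri connections tend to $a$. Up to gauge, the connections converge on $\Sigma$ to the flat connection of the polystable parabolic bundle $\bar x$.
\end{theorem}

\begin{proof}
Represent the connections by $\rho_l\in P$, with parameters $\alpha_l$. By compactness we may assume that $\rho_l\to\rho$, with parameter $\alpha$. The point $x_l$ has coordinates
$$e^{\tau\la\lambda-ka,\,\alpha_l-a\ra}F_\psi(\xi_{\rho_l},q),\qquad|q_j|=e^{-\tau\kappa_j(\alpha_l)} .$$
Those with $\lambda=ka$ are bounded. As one of the corresponding sections is non-zero at $x$, all the coordinates are bounded.

Choose a rational $\gamma$ close to $\alpha$ and in its cell, equal to $a$ at the nodes where $\alpha=a$. The bundle $\xi_\rho$ is $\gamma$-semistable, by Proposition \ref{poly} at $u=0$. So some $\psi\in V_{k,k\gamma}(Y)$ is non-zero on it, and $F_\psi(\xi_{\rho_l},q)\to\psi(\xi_\rho)$ by Proposition \ref{frame}. Each node with $\alpha\ne a$ contributes to the exponent a term $k\tau\la\gamma-a,\alpha_l-a\ra\to+\infty$, and the other nodes contribute zero. Hence $\alpha=a$ at every node.

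The coordinates with $\lambda=ka$ now tend to the values $\psi(\xi_\rho)$, which are not all zero. So $\xi_\rho$ is the polystable bundle $\bar x$. By \eqref{KN}, or by \cite{MS,BS}, this determines its flat connection up to gauge.
\end{proof}

This is the convergence predicted by \cite[Conjecture 3.2]{BH}, for rational interior weights and away from the nodes. The conjecture also asks for continuity at the node itself, which we do not address.

\subsection{Bending is necessary}

Theorem \ref{limit} shows that the unbent map does not extend to a homeomorphism onto $\M$. No other choice of special fibres helps.

\begin{theorem}\label{nogo}
Let $\M'$ be any complex space containing $\M|_{D^*}$ as an open subset. If the Narasimhan--Seshadri map extends continuously to a map $\N\to\M'$, then the extension is not injective on $\N_0$.
\end{theorem}

\begin{proof}
Take $u=e^w$ at all the nodes. For $\rho\in P$, the isomonodromic deformation
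$$I_\rho(w)=E(\xi_\rho,\,e^{Nw},\,e^{-Nw\alpha})$$
is a holomorphic map from a left half-plane to $\M'$. It is the Narasimhan--Seshadri image of $(\rho_w,e^w)$, where $\rho_w$ is $\rho$ with $e_+$ multiplied by $\exp(iN\,{\rm Im}(w)(a-\alpha))$.

As $v\to+\infty$, the maps $w\mapsto I_\rho(w-v)$ therefore converge locally uniformly to the image of $(\rho_w,0)$. The limit is holomorphic and depends only on ${\rm Im}\,w$, so it is constant. Comparing $w$ with $w+2\pi i$, we see that the extension is invariant under the map $\delta$ of $\N_0$ which multiplies $e_+$ by $\exp(-2\pi iN\alpha)$.

It remains to see that $\delta$ is not the identity. Identify $\N_0$ with $\M_0$ by $\Phi$; the torus $T^s$ acts on $V_{k,\lambda}$ with weight $\lambda$. Take $k$ such that the sections of level $k$ generate their Veronese ring. The locus where all the basis sections of this level are non-zero is connected and dense. If $\delta$ were the identity, $N\la\lambda-\lambda',\alpha\ra$ would be an integer there, hence constant on $\N_0$, for any two of their weights $\lambda,\lambda'$.

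But $\alpha$ always lies in the convex hull of the $\lambda/k$, being a limit of points $\gamma$ which carry non-zero sections. So $\alpha$ would be constant. This is absurd: a vanishing cycle has trivial holonomy for some flat connections and not for others.
\end{proof}

The proof uses only that the isomonodromic deformations converge, locally uniformly in $\arg u$. So it does not depend on how the rays were fitted together in the definition of $\N$. By pulling back, it applies equally to families over the $t$-polydisc.

\section{Pants decompositions}

Suppose finally that every component of $Y$ is a sphere with three marked points. Then $R(Y)$ is the ring of $T_\C^s$-invariants in the Segre product of the algebras of conformal blocks of these spheres. Likewise $\N_0$ is the symplectic quotient by $T^s$ of the product of their imploded spaces. Theorem \ref{main} places both at the centre of one flat projective family.

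The residual torus $T^s$ acts holomorphically on $\M_0$, with moment map $\alpha$. By part (3) of the theorem, parallel transport pulls this moment map back to the Goldman functions of the pants curves. For ${\rm SL}(2)$ the variety $\M_0$ is toric \cite{HJ,Ma}. So the integrable system of Jeffrey and Weitsman \cite{JW} is obtained from a toric degeneration by parallel transport, in the manner of \cite{HK}. The question of relating the two was raised in \cite[\S1]{Ma}.

\end{document}
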